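\documentclass[12pt]{article}

\usepackage[top=2.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

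\title{Flows on similarity orbits and a Brauer--Nesbitt theorem for finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haagerup showed that the similarity orbit of an operator in a II$_1$ factor accumulates, in distribution, at a normal operator with the same Brown measure.
We prove a corresponding theorem for arbitrary non-commuting tuples in finite von Neumann algebras.
Every tuple degenerates to a semisimple one with the same Fuglede--Kadison determinants, and the determinants of linear pencils with coefficients in $L(\F_\infty)$ classify semisimple tuples up to approximate similarity.
A multivariable version of one of Izumi's flows converges in distribution for every initial value, and its limit depends only on these determinants.
We also show that matrix coefficients are not sufficient.
\end{abstract}

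\section{Introduction}
Two theorems about similarity orbits lie behind this paper.
The first concerns a single operator $T$ in a II$_1$ factor.
Haagerup showed that the solution of
\begin{equation}\label{Haagerup}
\frac{dX(t)}{dt}=[[X(t)^*,X(t)],X(t)],\quad X(0)=T,
\end{equation}
remains similar to $T$ and converges in $*$-distribution to a normal operator, whose spectral distribution is the Brown measure $\mu_T$ (see \cite[Section 2]{HS2009}).
The measure $\mu_T$ carries the same information as the function $z\mapsto\Delta(T-z)$, where $\Delta$ is the Fuglede--Kadison determinant.
Thus the limit is classified by this ``characteristic polynomial''.
The iterated Aluthge transforms perform a similar task for matrices \cite{APS2011}, and they were studied in finite von Neumann algebras in \cite{DS2009}.
Izumi \cite{I2026} placed Eq.(\ref{Haagerup}) and a continuous version of the Aluthge transform in the family
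\begin{equation}\label{Izumi}
\frac{dX(t)}{dt}=[\varphi_1(|X(t)|)-\varphi_2(|X(t)^*|),X(t)].
\end{equation}
He proved convergence for matrices under regularity assumptions, and asked whether Haagerup's theorem extends to these flows.

The second theorem is restricted to matrices, but it allows any number of them, with no commutativity.
The closure of the simultaneous similarity orbit of $T=(T_1,\dots,T_d)$ contains a semisimple tuple, unique up to similarity.
Two tuples $S,T$ of the same size have the same semisimplification if and only if $\det p(S)=\det p(T)$ for all non-commutative polynomials $p$.
This is the Brauer--Nesbitt theorem \cite{BN1937}, in the geometric form due to Artin \cite{A1969}.
By the Kempf--Ness theorem \cite{KN1979} (see also \cite{K1994}), the semisimplification can be chosen to satisfy $\sum_i[N_i^*,N_i]=0$, and it is then unique up to unitary equivalence.

Our purpose is to establish such a theory for arbitrary tuples in an arbitrary finite von Neumann algebra.
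To our knowledge, the multivariable theory has so far been confined to commuting operators, for which Schultz \cite{S2006} constructed a joint Brown measure.
The matrix arguments depend on composition series and on the continuity of the determinant, and neither is available in a II$_1$ factor.

The role of the Brown measure is played by the \textit{determinant function}
\[D_T(a_0,\dots,a_d)=\Delta(a_0\otimes 1+a_1\otimes T_1+\dots+a_d\otimes T_d),\quad a_i\in L(\F_\infty).\]
We work with log-integrable operators, which include the bounded ones, and we take closures in the metric $\tau(\log(1+|x-y|))$.
Our main result (Theorem \ref{main}) has two parts.
First, the closure of the similarity orbit of every tuple contains a semisimple tuple with the same determinant function.
Second, \textit{$D_S=D_T$ holds if and only if the semisimplifications of $S$ and $T$ are approximately similar}.
For commuting operators the semisimplification is normal, and we recover the Brown measure and Schultz's measure.

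Both parts follow from a comparison theorem (Theorem \ref{comparison}): we have $D_T\leq D_S$ if and only if the closure of the similarity orbit of $T$ contains a tuple $N$ such that
\[\tau(\log(1+|p(N)|^2))\leq \tau(\log(1+|p(S)|^2))\]
holds for all polynomials $p$ simultaneously.
Thus an inequality between similarity invariants is always explained by a single sequence of changes of the inner product.

We then turn to flows.
For $\phi(x)=x^2/(1+x^2)$, we consider the following multivariable form of Eq.(\ref{Izumi}):
\begin{equation}\label{ODE}
\frac{dX_j(t)}{dt}=\Big[\sum_{i=1}^d\big(\phi(|X_i(t)|)-\phi(|X_i(t)^*|)\big),X_j(t)\Big],\quad X(0)=T.
\end{equation}
It converges in distribution for every $T$, and the limit depends only on $D_T$ (Theorem \ref{flow}).
The uniqueness part of the Kempf--Ness theorem extends as well: the $*$-distribution of a bounded tuple with $\sum_i[N_i^*,N_i]=0$ is determined by $D_N$, although no adjoint appears in the pencils (Theorem \ref{KN}).
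Infinite dimensional coefficients are indispensable here.
There is a pair of operators that no polynomial with matrix coefficients distinguishes from $(0,0)$ by its determinant, but whose similarity orbit stays away from $(0,0)$ (Theorem \ref{matrix}).

The proofs use two tools.
One is a quantitative form of the geodesic convexity that underlies \cite{KN1979}.
The other is a formula expressing the infimum of $\tau(\log(1+|p|^2))$ over a similarity orbit as one determinant with circular coefficients.
For matrices, a formula of this type, relating the determinant of a matrix-valued semicircular element to Gurvits's capacity \cite{G2004}, is due to Mai and Speicher \cite{MS2024}.
We derive the version we need from the Dyson equation.

Section 2 contains the notation and the convexity estimate, and Section 3 the determinant formula.
The classification is carried out in Section 4, and the flow is treated in Section 5.
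Section 6 is devoted to the counterexample.
Two auxiliary facts are proved in the appendix.

\section{The basic properties of similarity orbits}
Every von Neumann algebra $M$ below is equipped with a faithful normal tracial state, always written $\tau$.
We write $M^{-1}$ for its group of invertible elements, and $M^\Delta$ for the set of closed densely defined operators $x$ affiliated with $M$ such that $\tau(\log^+|x|)<\infty$.

We use the following facts from \cite{B1986} and \cite[Section 2]{HS2007}.
The set $M^\Delta$ is a $*$-algebra on which $\Delta(x)=\exp\tau(\log|x|)$ is multiplicative, and $\Delta(x)>0$ implies $x^{-1}\in M^\Delta$.
The Brown measure $\mu_x$ is characterized by $\log\Delta(x-z)=\int\log|\zeta-z|\,d\mu_x(\zeta)$.
If $q$ is an $x$-invariant projection, then $\mu_x$ is the convex combination, with weights $\tau(q)$ and $\tau(1-q)$, of the Brown measures of the two diagonal corners.

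The metric $\tau(\log(1+|x-y|))$ makes $M^\Delta$ a topological algebra \cite{DSZ2016}, and we use this topology unless otherwise stated.
Vitali's theorem, applied to generalized singular numbers, shows that $x_n\to x$ if and only if $x_n\to x$ in measure and
\begin{equation}\label{UI}
\lim_{r\to\infty}\limsup_{n\to\infty}\tau(\log^+(|x_n|/r))=0.
\end{equation}
It also shows that $x\mapsto\tau(f(|x|))$ is continuous for every continuous function $f$ on $[0,\infty)$ of at most logarithmic growth.

We fix $d\in\N$ and $Q=L(\F_\infty)$.
A \textit{tuple} is an element of $(M^\Delta)^d$ for some $M$; different tuples may live in different algebras.
A \textit{polynomial} is a finite sum $p=\sum_w a_wx^w$ over words in $x_1,\dots,x_d$ with $a_w\in Q$, and we set
\[p(T)=\sum_w a_w\otimes T^w\in (Q\vt M)^\Delta.\]
Since $\M_n(Q)\cong Q$ by \cite{V1990}, and $Q*L(\F_4)\cong Q$, coefficients from these algebras are allowed too.
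We identify $M$ with $1\otimes M$, and write $Y^g=gYg^{-1}$ and $T^g=(T_1^g,\dots,T_d^g)$, so that $p(T^g)=p(T)^g$.

\begin{definition}
For a tuple $T$ and a polynomial $p$, we set
\[D_T(p)=\Delta(p(T)),\qquad E_p(T)=E(p(T)),\quad\text{where } E(Y)=\tau(\log(1+Y^*Y)).\]
We write $S\preceq T$ if $E_p(S)\leq E_p(T)$ for all $p$.
The similarity orbit of $T$ is $\cO(T)=\{T^g;\;g\in M^{-1}\}$, and $\bO(T)$ is its closure.
\end{definition}

\begin{remark}\label{linearization}
By Higman's linearization \cite{H1940}, for each $p$ there is $n$ such that $p\oplus 1_{n-1}$ is carried to a linear pencil $L$ by elementary row and column operations.
Then $D_T(p)=D_T(L)^n$ for all $T$.
Hence the relations $D_S=D_T$ and $D_S\leq D_T$ can be tested on linear pencils, in agreement with the introduction.
If $p$ has matrix coefficients, so does $L$.
\end{remark}

For $Y\in M^\Delta$, we introduce the isometric column and the graph projection
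\[V_Y=\begin{pmatrix}1\\ Y\end{pmatrix}(1+Y^*Y)^{-1/2},\qquad P_Y=V_YV_Y^*\in \M_2(M).\]
Their entries are bounded, and $Y=(P_Y)_{21}(P_Y)_{11}^{-1}$.
The \textit{distribution} of a tuple $T$ is the collection of joint moments of the entries of $P_{T_1},\dots,P_{T_d}$.
We write $S\sim T$ if the distributions agree.
Equivalently, there is a trace-preserving isomorphism of the generated von Neumann algebras that sends $S_i$ to $T_i$.
For bounded tuples this is equality of the $*$-distributions.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[$(1)$] If $N\in\bO(T)$, then $\bO(N)\subset\bO(T)$ and $D_T\leq D_N$.
\item[$(2)$] If $N\preceq T$, then $D_N\leq D_T$, and $\|p(N)\|_2\leq\|p(T)\|_2$ for all $p$.
\item[$(3)$] We have $S\sim T$ if and only if $E_p(S)=E_p(T)$ for all $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $E_p$ is continuous, and monotone convergence gives
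\[2\log D_T(p)=\inf_{\lambda>0}\big(E_{\lambda p}(T)-2\log\lambda\big),\qquad \|p(T)\|_2^2=\sup_{\lambda>0}\lambda^{-2}E_{\lambda p}(T).\]
This proves (2).
It also shows that $D_T(p)$ is upper semicontinuous in $T$.
Since $D_T$ is constant on similarity orbits and conjugation is continuous, we get (1).
The nontrivial half of (3) is Proposition \ref{moments}.
\end{proof}

On $\M_k(M)$, the norm $\|\cdot\|_2$ in the next lemmas refers to the unnormalized trace $\Tr\otimes\tau$.

\begin{lemma}\label{angle}
Let $V\in\M_{k,1}(M)$ satisfy $V^*V=1$, and let $g\in\M_k(M)$ be positive and invertible.
Let $P$ and $P'$ be the range projections of $V$ and $gV$.
Then
\[\tau(\log V^*g^2V)-2\tau(\log V^*gV)\geq\frac12\|P-P'\|_2^2.\]
In particular, $t\mapsto\tau(\log W^*e^{th}W)$ is convex for every self-adjoint $h\in\M_k(M)$ and every $W\in\M_{k,1}(M)$ with $W^*W\in M^{-1}$.
\end{lemma}

\begin{proof}
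Let $V'=gV(V^*g^2V)^{-1/2}$, so that $P'=V'V'^*$, and let $C=V^*V'$.
By the multiplicativity of $\Delta$, the left-hand side equals $-\tau(\log C^*C)$.
It is therefore at least
\[\tau(1-C^*C)=1-(\Tr\otimes\tau)(PP')=\frac12\|P-P'\|_2^2.\]
Taking for $V$ the polar part of $e^{th/2}W$, and $g=e^{rh}$, we see that the second differences of the smooth function in the last statement are non-negative.
\end{proof}

Let $g\in M^{-1}$ act diagonally on columns.
We have
\[\begin{pmatrix}1\\ Y^g\end{pmatrix}=gV_Y(1+Y^*Y)^{1/2}g^{-1}.\]
Hence $P_{Y^g}$ is the range projection of $gV_Y$, and
\begin{equation}\label{cocycle}
E(Y^g)=E(Y)+\tau(\log V_Y^*g^*gV_Y)-\tau(\log g^*g).
\end{equation}
If $g$ is positive, Lemma \ref{angle} now gives
\begin{equation}\label{strict}
E(Y^{g^{1/2}})\leq\frac{E(Y)+E(Y^g)}{2}-\frac14\|P_Y-P_{Y^g}\|_2^2.
\end{equation}
We apply these formulas in $Q\vt M$ as well.
For tuples $X,X'$ in the same algebra, we set
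\[E_0(X)=\sum_{i=1}^dE(X_i),\qquad \delta(X,X')=\inf_{u}\Big(\sum_{i=1}^d\|P_{X_i}-P_{uX_i'u^*}\|_2^2\Big)^{1/2},\]
where $u$ runs over the unitaries of $M$.
Then $\delta$ is a pseudometric, and the distribution of a tuple is continuous with respect to it.

If $X'=X^g$, we call $X''=X^{|g|^{1/2}}$ a \textit{midpoint} of $X$ and $X'$.
Since $X^{|g|}$ is unitarily equivalent to $X'$, the inequality (\ref{strict}) shows
\begin{equation}\label{midpoint}
E_p(X'')\leq\frac{E_p(X)+E_p(X')}{2},\qquad E_0(X'')\leq\frac{E_0(X)+E_0(X')}{2}-\frac{\delta(X,X')^2}{4}.
\end{equation}
Note that one midpoint works for all $p$.

\begin{lemma}\label{complete}
Let $\{X^{(n)}\}_n$ be a $\delta$-Cauchy sequence in $(M^\Delta)^d$ on which $E_0$ is bounded.
Then there exist $N\in(M^\Delta)^d$ and unitaries $u_n\in M$ such that $\delta(X^{(n)},N)\to0$ and $u_nX^{(n)}u_n^*\to N$ in measure.
\end{lemma}

\begin{proof}
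Suppose first that $E(Y_n)\leq C$ and that $P_{Y_n}$ converges to $P$ in $\|\cdot\|_2$.
For $\varepsilon>0$, we have
\[-\tau(\log(P_{11}+\varepsilon))=-\lim_n\tau\big(\log((1+Y_n^*Y_n)^{-1}+\varepsilon)\big)\leq C,\]
and so $P_{11}$ is injective.
Multiplication and inversion of affiliated operators are continuous in measure.
Hence $Y_n$ converges in measure to $Y=P_{21}P_{11}^{-1}$, and $P_Y=P$, $E(Y)\leq C$.

Now choose a subsequence of $\{X^{(n)}\}_n$ whose consecutive $\delta$-distances are summable.
After conjugating its terms successively by unitaries, the graph projections converge in $\|\cdot\|_2$, and we obtain $N$.
Then $\delta(X^{(n)},N)\to0$ for the whole sequence.
It remains to choose $u_n$ almost attaining $\delta(N,X^{(n)})$ and to use the first paragraph again.
\end{proof}

\section{A determinant formula}
Let $c_0,c_1$ be free circular elements of variance 1, and let $\tilde Q=Q*W^*(c_0,c_1)\cong Q*L(\F_4)$.
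For a polynomial $p$, we regard $c_0+c_1p$ as a polynomial with coefficients in $\tilde Q$.

\begin{theorem}\label{formula}
For every tuple $T$ and every polynomial $p$, we have
\[\inf_{X\in\cO(T)}E_p(X)=1+2\log D_T(c_0+c_1p).\]
\end{theorem}

\begin{proof}
Let $B=Q\vt M$, and let $\E:\tilde Q\vt M\to B$ and $\cE:B\to M$ be the trace-preserving conditional expectations.
Put $Y=p(T)$, let $v_0,v_1\in B$ be the entries of $V=V_Y$, and let $Z=c_0v_0+c_1v_1$, which is bounded.
We have $c_0+c_1Y=Z(1+Y^*Y)^{1/2}$.
In view of Eq.(\ref{cocycle}), it suffices to show
\begin{equation}\label{capacity}
2\log\Delta(Z)=\inf_k\big(\tau(\log V^*kV)-\tau(\log k)\big)-1,
\end{equation}
where $k$ runs over the positive invertible elements of $M$.

Since $c_0,c_1$ are free from $Q$, they form a $B$-valued circular family with
\[\E(c_ibc_j^*)=\E(c_i^*bc_j)=\delta_{ij}\cE(b),\qquad \E(c_ibc_j)=0,\qquad b\in B.\]
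Therefore $\left(\begin{smallmatrix}0&Z\\ Z^*&0\end{smallmatrix}\right)$ is an $\M_2(B)$-valued semicircular element, whose covariance sends $(b_{ij})$ to $\diag(\eta(b_{22}),V^*\cE(b_{11})V)$, where
\[\eta(b)=\cE(v_0bv_0^*+v_1bv_1^*).\]
The Cauchy transform $G$ of an operator-valued semicircular element with covariance $\theta$ satisfies the Dyson equation $G(b)^{-1}=b-\theta(G(b))$ on the upper half-plane (see \cite{Sp1998}, \cite{HRS2007}).
For $s>0$, the symmetry $c_j\mapsto-c_j$ shows that $G(is)=-i\diag(k_s,l_s)$ with
\[k_s=s\,\E((s^2+ZZ^*)^{-1}),\qquad l_s=s\,\E((s^2+Z^*Z)^{-1}).\]
These are positive, invertible, and smooth in $s$.
The first entry of the Dyson equation shows $k_s\in M$, and the equation reads
\begin{equation}\label{Dyson}
k_s^{-1}=s+\eta(l_s),\qquad l_s^{-1}=s+V^*k_sV.
\end{equation}

For positive invertible $k\in M$, we set
\[J_s(k)=\tau(\log(s+V^*kV))-\tau(\log k)+s\tau(k)-1.\]
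By Eq.(\ref{Dyson}), the derivative of $J_s$ at $k_s$ in a self-adjoint direction $y\in M$ is
\[\tau(l_sV^*yV)-\tau(k_s^{-1}y)+s\tau(y)=\tau\big(y(\eta(l_s)+s-k_s^{-1})\big)=0.\]
Moreover, $J_s$ is convex along each curve $k_s^{1/2}e^{th}k_s^{1/2}$ with $h=h^*\in M$.
Indeed, the second term is affine and the third is convex.
For the first term we apply Lemma \ref{angle} to the column $(s^{1/2},k_s^{1/2}v_0,k_s^{1/2}v_1)$ and to $\diag(0,h,h)$.
These curves reach every $k$, so $k_s$ minimizes $J_s$.

As $k_s$ is a critical point, we have
\[\frac{d}{ds}J_s(k_s)=\tau(l_s)+\tau(k_s)=2s\,\tau((s^2+Z^*Z)^{-1})=\frac{d}{ds}\tau(\log(s^2+Z^*Z)).\]
When $s\to\infty$, we have $sk_s\to1$ in norm, so that $J_s(k_s)$ and $\tau(\log(s^2+Z^*Z))$ are both $2\log s+o(1)$.
Hence
\[\tau(\log(s^2+Z^*Z))=\inf_kJ_s(k),\quad s>0.\]
Taking the infimum over $s$ and interchanging the two infima, we obtain Eq.(\ref{capacity}).
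\end{proof}

\section{Classification results}
Composition series are not available, so we define semisimplicity by a minimality property.
Proposition \ref{properties} relates it to the usual notion.

\begin{definition}
A tuple $N$ is \textit{semisimple} if every $N'\in\bO(N)$ with $N'\preceq N$ satisfies $N'\sim N$.
A \textit{semisimplification} of $T$ is a semisimple tuple $N\in\bO(T)$ with $N\preceq T$.
Two tuples $S$ and $T$ are \textit{approximately similar} if there exist $S'\in\bO(T)$ and $T'\in\bO(S)$ with $S'\sim S$ and $T'\sim T$.
\end{definition}

\begin{lemma}\label{separation}
Assume $D_T\leq D_S$.
For any polynomials $p_1,\dots,p_n$ and $\varepsilon>0$, there exists $X\in\cO(T)$ with $E_{p_j}(X)\leq E_{p_j}(S)+\varepsilon$ for all $j$.
\end{lemma}

\begin{proof}
Let $K$ be the closure of
\[\{y\in\R^n;\;\text{there exists $X\in\cO(T)$ with $E_{p_j}(X)\leq y_j$ for all $j$}\}.\]
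By (\ref{midpoint}) it is convex.
Suppose $(E_{p_j}(S))_j\notin K$.
Since $K+[0,\infty)^n\subset K$, the separation theorem gives $\lambda_j\geq0$ with
\[\inf_{X\in\cO(T)}\sum_j\lambda_jE_{p_j}(X)>\sum_j\lambda_jE_{p_j}(S).\]
As $E_{p_j}\geq0$, this inequality survives a slight increase of the $\lambda_j$.
After rescaling, we may thus assume that they are positive integers.
Let $p$ be the block diagonal polynomial containing $\lambda_j$ copies of $p_j$.
Then $\inf_{\cO(T)}E_p>E_p(S)$.
However, Theorem \ref{formula} shows
\[\inf_{\cO(T)}E_p=1+2\log D_T(c_0+c_1p)\leq1+2\log D_S(c_0+c_1p)\leq E_p(S),\]
which is a contradiction.
\end{proof}

\begin{theorem}\label{comparison}
For any two tuples $S$ and $T$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $D_T\leq D_S$.
\item[$(2)$] There exists $N\in\bO(T)$ with $N\preceq S$.
\item[$(3)$] There exists a semisimple $N\in\bO(T)$ with $N\preceq S$.
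\end{itemize}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{basic}.
Assume (1).

We fix a countable set of coefficients that contains the rational scalars and is $\|\cdot\|_2$-dense in every ball of $Q$ centered at 0.
Let $\{p_j\}_{j\geq1}$ enumerate the polynomials with these coefficients, with $p_j=x_j$ for $j\leq d$.
For a fixed tuple $X$, the element $p(X)$ depends continuously on the coefficients of $p$, when they vary in a ball with the $\|\cdot\|_2$-topology.
Hence the relations $\preceq$ and $\sim$ can be tested on the $p_j$.

Choose $\alpha_j>0$ with $\alpha_1=\dots=\alpha_d=1$ and $\sum_j\alpha_j(E_{p_j}(S)+1)<\infty$.
For $n\geq d$, we set
\[C_n=\{X\in\cO(T);\;E_{p_j}(X)\leq E_{p_j}(S)+1/n\text{ for all }j\leq n\},\]
\[\Psi_n=\sum_{j\leq n}\alpha_jE_{p_j},\qquad m_n=\inf_{C_n}\Psi_n.\]
The sets $C_n$ are non-empty by Lemma \ref{separation}.
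They decrease with $n$, and are stable under midpoints and unitary conjugation.
Thus $m_n$ increases to a finite limit $m$.
Choose $X^{(n)}\in C_n$ with $\Psi_n(X^{(n)})\leq m+1/n$.
For $k\geq n$, we have $X^{(k)}\in C_n$ and $\Psi_n(X^{(k)})\leq m+1/n$.
Applying (\ref{midpoint}) to a midpoint of $X^{(n)}$ and $X^{(k)}$, we get
\[\delta(X^{(n)},X^{(k)})^2\leq4(m-m_n+1/n).\]
By Lemma \ref{complete}, we may assume that $X^{(n)}$ converges in measure to a tuple $N$.

For $r\in\N$, the polynomial $x_i/r$ is one of the $p_j$, so
\[\limsup_{n\to\infty}2\tau(\log^+(|X_i^{(n)}|/r))\leq\limsup_{n\to\infty}E(X^{(n)}_i/r)\leq E(S_i/r).\]
The right-hand side tends to 0 as $r\to\infty$, and Eq.(\ref{UI}) holds.
Therefore $X^{(n)}\to N$ in $(M^\Delta)^d$.
We conclude that $N\in\bO(T)$, $N\preceq S$, and $\sum_j\alpha_jE_{p_j}(N)\leq m$.

To see that $N$ is semisimple, let $N'\in\bO(N)$ satisfy $N'\preceq N$.
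Then $N'\in\bO(T)$ and $N'\preceq S$.
For each $n$, a sequence in $\cO(T)$ converging to $N'$ eventually lies in $C_n$, so $\Psi_n(N')\geq m_n$.
Thus
\[\sum_j\alpha_jE_{p_j}(N')\geq m\geq\sum_j\alpha_jE_{p_j}(N).\]
Together with $N'\preceq N$, this forces $E_{p_j}(N')=E_{p_j}(N)$ for all $j$, and hence $N'\sim N$.
\end{proof}

We can now prove the analogue of the Brauer--Nesbitt theorem.

\begin{theorem}\label{main}
Let $S$ and $T$ be tuples in finite von Neumann algebras.
\begin{itemize}
\item[$(1)$] $T$ has a semisimplification, and every semisimplification $N$ of $T$ satisfies $D_N=D_T$.
\item[$(2)$] If $N$ is any semisimple tuple with $D_N=D_T$, then $\bO(T)$ contains a tuple with the same distribution as $N$.
\item[$(3)$] Let $N$ and $N'$ be semisimplifications of $S$ and $T$.
Then $D_S=D_T$ if and only if $N$ and $N'$ are approximately similar.
\end{itemize}
In particular, the semisimplification is unique up to approximate similarity.
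\end{theorem}

\begin{proof}
(1) Apply Theorem \ref{comparison} with $S=T$.
Lemma \ref{basic} gives $D_T\leq D_N\leq D_T$.

(2) By Theorem \ref{comparison}, there exists $X\in\bO(T)$ with $X\preceq N$.
Since $D_N=D_T\leq D_X$, a second application gives $X'\in\bO(N)$ with $X'\preceq X\preceq N$.
As $N$ is semisimple, we have $X'\sim N$.
Hence $E_p(X)=E_p(N)$ for all $p$, that is, $X\sim N$.

(3) If $D_S=D_T$, then $D_N=D_{N'}$, and we apply (2) in both directions.
Conversely, approximate similarity gives $D_N\leq D_{N'}\leq D_N$ by Lemma \ref{basic}.
\end{proof}

\begin{remark}
Polynomial relations among $T_1,\dots,T_d$ persist on $\bO(T)$.
Thus the theorem applies to representations in $M^\Delta$ of finitely generated algebras and groups.
If $S$ and $T$ both lie in the hyperfinite II$_1$ factor, then $S\sim T$ implies approximate unitary equivalence by Connes's theorem \cite{C1976}.
In that case approximate similarity simply means $\bO(S)=\bO(T)$.
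\end{remark}

\begin{proposition}\label{properties}
Let $N\in(M^\Delta)^d$ be semisimple.
\begin{itemize}
\item[$(1)$] Every projection $q\in M$ that is invariant under all $N_i$ commutes with them.
In particular, a semisimple tuple of matrices is an orthogonal direct sum of irreducible tuples.
\item[$(2)$] If the $N_i$ commute with each other, they are normal and generate an abelian von Neumann algebra.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $g_t=e^{-t}q+1-q$.
The tuple $N^{g_t}$ is obtained by multiplying the corners $qN_i(1-q)$ by $e^{-t}$, so it converges to a block diagonal tuple $N'$ as $t\to\infty$.
The function $t\mapsto E_p(N^{g_t})$ is convex and bounded on $[0,\infty)$, and hence decreasing.
Thus $N'\preceq N$, and so $N'\sim N$.
All these functions are therefore constant, and (\ref{strict}) gives $N^{g_t}=N$.

(2) Fix $i$, and choose $z\in\C$ such that $y=N_i-z$ has $\Delta(y)>0$.
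Let $y=u|y|$ be the polar decomposition, where $u$ is unitary and $|y|^{\pm1}\in M^\Delta$.
Since $y$ commutes with $N$, we have $N^{|y|}=u^*Nu$.
Truncating $|y|$ from above and below, we see that $N'=N^{|y|^{1/2}}$ belongs to $\bO(N)$, and that (\ref{strict}) holds for $g=|y|$.
(The $i$-th entry of $N'$ is $z$ plus the Aluthge transform of $y$.)
This gives
\[E_p(N')\leq E_p(N)-\frac14\|P_{p(N)}-P_{p(N^{|y|})}\|_2^2.\]
Semisimplicity forces $N^{|y|}=N$.
Thus $|y|$, $u=y|y|^{-1}$, and $y^*=|y|u^{-1}$ commute with every $N_j$.
As $i$ is arbitrary, the entries of all $P_{N_j}$ commute.
\end{proof}

\begin{cor}\label{commuting}
If $T_1,\dots,T_d\in M^\Delta$ commute, then $\bO(T)$ contains a commuting tuple of normal operators whose joint spectral distribution $\mu$ satisfies
\[\log D_T(p)=\int_{\C^d}\log\Delta(p(z))\,d\mu(z)\]
for every polynomial $p$.
\end{cor}

\begin{proof}
Take a semisimplification, and use Proposition \ref{properties}(2).
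\end{proof}

For $d=1$, the choice $p=x_1-z$ shows that $\mu=\mu_T$.
For bounded commuting tuples, scalar pencils identify $\mu$ with the measure of \cite{S2006}.
Thus in these cases $D_T$ contains exactly the information in the Brown measure.

\begin{question}
Does every bounded tuple have a bounded semisimplification?
Lemma \ref{basic} gives only $\|p(N)\|_2\leq\|p(T)\|_2$ for all $p$.
\end{question}

\section{Convergence of the flow}
We set $\phi(x)=x^2/(1+x^2)$ and
\[\Phi(X)=\sum_{i=1}^d\big(\phi(|X_i|)-\phi(|X_i^*|)\big)=\sum_{i=1}^d\big(1-(P_{X_i})_{11}-(P_{X_i})_{22}\big)\in M.\]
Differentiating Eq.(\ref{cocycle}), we get
\begin{equation}\label{gradient}
\frac{d}{ds}E_0(X^{e^{sh}})\Big|_{s=0}=-2\tau(h\Phi(X)),\quad h=h^*\in M.
\end{equation}
To include unbounded initial values, we solve Eq.(\ref{ODE}) in the form
\begin{equation}\label{gODE}
\frac{dg(t)}{dt}=\Phi(T^{g(t)})g(t),\quad g(0)=1,\qquad X(t)=T^{g(t)}.
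\end{equation}
Since $P_{Y^g}=gV_Y(V_Y^*g^*gV_Y)^{-1}V_Y^*g^*$, the vector field is Lipschitz in the operator norm on each set $\{g;\;\|g^{\pm1}\|\leq C\}$.
As $\|\Phi\|\leq d$, a solution satisfies $\|g(t)^{\pm1}\|\leq e^{dt}$.
Hence Eq.(\ref{gODE}) has a unique solution on $[0,\infty)$.

\begin{theorem}\label{flow}
Let $T\in(M^\Delta)^d$, and let $X(t)$ be as above.
\begin{itemize}
\item[$(1)$] There exist a tuple $T_\infty\in(M^\Delta)^d$ with $\Phi(T_\infty)=0$ and unitaries $u(t)\in M$ such that $u(t)X(t)u(t)^*\to T_\infty$ in measure as $t\to\infty$.
In particular, $X(t)$ converges to $T_\infty$ in distribution.
\item[$(2)$] If $D_S=D_T$, then $S_\infty\sim T_\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Eqs.(\ref{cocycle}) and (\ref{gradient}), we have $\frac{d}{dt}E_0(X(t))=-2\|\Phi(X(t))\|_2^2$.
We show that $E_0(X(t))$ decreases to $m=\inf_{\cO(T)}E_0$, by the standard argument for convex gradient flows.
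Fix $g_0\in M^{-1}$, and let
\[k(t)=g_0g(t)^{-1},\qquad A(t)=k(t)^*k(t),\qquad h(t)=\frac12\log A(t).\]
Then $T^{g_0}$ is unitarily equivalent to $X(t)^{e^{h(t)}}$, and $A'=-\Phi(X)A-A\Phi(X)$.
Using Eq.(\ref{gradient}) and the convexity of $s\mapsto E_0(X^{e^{sh}})$, we get
\[\frac{d}{dt}\tau(h^2)=\frac12\tau(A'A^{-1}\log A)=-2\tau(h\Phi(X))\leq E_0(T^{g_0})-E_0(X(t)).\]
Since $\tau(h^2)\geq0$ and $E_0(X(t))$ is decreasing, integration gives
\[E_0(X(t))\leq E_0(T^{g_0})+\frac{\|\log|g_0|\|_2^2}{t}.\]
As $g_0$ is arbitrary, $E_0(X(t))\to m$.

The second inequality in (\ref{midpoint}) shows
\begin{equation}\label{minimizing}
\delta(X,X')^2\leq2\big(E_0(X)+E_0(X')-2m\big)
\end{equation}
for $X,X'\in\cO(T)$, and by continuity for $X,X'\in\bO(T)$.
Thus $X(t)$ is $\delta$-Cauchy, and Lemma \ref{complete} gives $T_\infty$ and $u(t)$.
The function $\|\Phi\|_2$ is $\delta$-continuous and is square integrable along the flow, so $\Phi(T_\infty)=0$.

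(2) We have $E_0=dE_p$ for $p=\diag(x_1,\dots,x_d)$.
Hence Theorem \ref{formula} shows that $m$ is the same for $S$ and $T$.
Choose $X^{(n)}\in\cO(S)$ with $E_0(X^{(n)})\to m$.
By Theorem \ref{comparison}, there are semisimple tuples $N^{(n)}\in\bO(T)$ with $N^{(n)}\preceq X^{(n)}$.
Then $D_T\leq D_{N^{(n)}}\leq D_S$, so $D_{N^{(n)}}=D_S$.
Theorem \ref{main}(2) gives $\tilde N^{(n)}\in\bO(S)$ with $\tilde N^{(n)}\sim N^{(n)}$.
Along both sequences $E_0$ tends to $m$.
By (\ref{minimizing}), we have $\delta(N^{(n)},T_\infty)\to0$ and $\delta(\tilde N^{(n)},S_\infty)\to0$.
Therefore $S_\infty\sim T_\infty$.
\end{proof}

The distribution of $T_\infty$ is thus a canonical similarity invariant of an arbitrary tuple.
A tuple of normal operators is a stationary point.
Hence, if the $T_i$ commute, $T_\infty$ has the distribution of the normal tuple in Corollary \ref{commuting}.
For $d=1$ this settles Izumi's question for $\varphi_1=\varphi_2=\phi$, and identifies the limit with the Brown measure.

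We next consider the condition $\sum_i[N_i^*,N_i]=0$, which comes from Eq.(\ref{Haagerup}).

\begin{theorem}\label{KN}
Every bounded tuple $N$ with $\sum_i[N_i^*,N_i]=0$ is semisimple.
Two such tuples have the same $*$-distribution if and only if they have the same determinant function.
\end{theorem}

\begin{proof}
Write $\|X\|_2^2=\sum_i\|X_i\|_2^2$.
We claim that every $X\in\bO(N)$ with $\|X\|_2\leq\|N\|_2$ satisfies $X\sim N$.
Fix $R>\max_i\|N_i\|^2$, and let
\[f(x)=\log(1+x)+\int_0^R\log^+(x/r)\,d\Big(\frac{r^2}{1+r}\Big),\qquad \Theta(X)=\sum_i\tau(f(X_i^*X_i)).\]
Computing $xf'(x)$, we see that $f(x)\leq x$, with equality on $[0,R]$.
The function $f$ has logarithmic growth, so $\Theta$ is continuous.
By (\ref{midpoint}) and Proposition \ref{logconvex}, a midpoint $X''$ of $X,X'\in\cO(N)$ satisfies
\begin{equation}\label{Theta}
\Theta(X'')\leq\frac{\Theta(X)+\Theta(X')}{2}-\frac{\delta(X,X')^2}{4}.
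\end{equation}
In particular, $t\mapsto\Theta(N^{e^{th}})$ is convex for $h=h^*\in M$.
For small $|t|$ it equals $\|N^{e^{th}}\|_2^2$, whose derivative at 0 is $-2\tau(h\sum_i[N_i^*,N_i])=0$.
Hence $\Theta\geq\Theta(N)=\|N\|_2^2$ on $\cO(N)$.
Now (\ref{Theta}) and continuity give
\[\delta(N,X)^2\leq2(\Theta(X)-\Theta(N))\leq2(\|X\|_2^2-\|N\|_2^2),\quad X\in\bO(N),\]
and the claim follows.
By Lemma \ref{basic}(2), $N$ is semisimple.

Let $N'$ be another such tuple with $D_{N'}=D_N$.
We may assume $\|N'\|_2\leq\|N\|_2$.
Theorem \ref{comparison} gives $X\in\bO(N)$ with $X\preceq N'$, and the claim shows $X\sim N$.
Thus $N\preceq N'$, and consequently $\|N\|_2=\|N'\|_2$.
Exchanging the roles of the two tuples, we get $N'\preceq N$, and hence $N\sim N'$.
The converse is clear.
\end{proof}

\section{The case of matrix coefficients}
For one operator, the scalar pencils $x_1-z$ already determine $D_T$.
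For two operators, even the Brown measures of all polynomials with matrix coefficients do not determine it.

\begin{theorem}\label{matrix}
There exists a pair $T=(T_1,T_2)$ of contractions in the hyperfinite II$_1$ factor such that $\Delta(p(T))=\Delta(p(0,0))$ for every polynomial $p$ with matrix coefficients, while $(0,0)\notin\bO(T)$.
\end{theorem}

\begin{proof}
For each $n$, choose a non-zero homogeneous polynomial $f_n=\sum_{|w|=\ell_n}f_{n,w}x^w$ in two variables that vanishes on $\M_n(\C)^2$, normalized by $\sum_w|f_{n,w}|^2=1$.
By the Amitsur--Levitzki theorem \cite{AL1950}, we can use the standard polynomial of degree $2n$ in $x_1x_2,x_1^2x_2,\dots,x_1^{2n}x_2$.

Let $u,\xi$ be the standard generators of $L(\Z\wr\Z)$, so that the $\xi_k=u^{-k}\xi u^k$ are independent commuting Haar unitaries.
This algebra is hyperfinite, and we embed it in $Q$.
Let $b=(u,u\xi)$.
For a word $w$ of length $\ell$, the element $b^w$ is $u^\ell$ times a monomial in the $\xi_k$, and different words give different monomials.
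Thus $\Delta(f_n(b))$ is the Mahler measure of a non-zero polynomial, and it is positive.
Choose a probability vector $(\pi_n)_{n\geq1}$ with all $\pi_n>0$ and
\[\sum_n\pi_n\big(2^{\ell_n}+|\log\Delta(f_n(b))|\big)<\infty.\]

Let $\Omega=(\N,\pi)^{\Z}$, let $U\in L^\infty(\Omega)\rtimes\Z$ implement the Bernoulli shift, and let $\chi_n$ be the characteristic function of $\{\omega_0=n\}$.
Let $\{e_{v,w}\}$ be matrix units indexed by the words in the letters $1,2$, including the empty word $\emptyset$.
We define $M$ to be the corner of $(L^\infty(\Omega)\rtimes\Z)\vt W^*(\{e_{v,w}\})$ cut by the projection $\sum_n\sum_{|w|<\ell_n}\chi_n\otimes e_{w,w}$.
This projection has finite trace $\kappa$, so $M$ is the hyperfinite II$_1$ factor.
We set
\[T_i=\sum_n\Big(\sum_{|w|<\ell_n-1}\chi_n\otimes e_{iw,w}+\sum_{|w|=\ell_n-1}f_{n,iw}\,U\chi_n\otimes e_{\emptyset,w}\Big).\]
The two parts are contractions with orthogonal supports and orthogonal ranges, so $\|T_i\|\leq1$.
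One may picture a chain of binary trees, in which the leaves of each tree feed the root of the next one.
For $Y=a_1\otimes T_1+a_2\otimes T_2$ and $r_n=1\otimes\chi_n\otimes e_{\emptyset,\emptyset}$, we have
\begin{equation}\label{tree}
Y^jr_n=\sum_{|w|=j}a^w\otimes\chi_n\otimes e_{w,\emptyset}\quad(j<\ell_n),\qquad Y^{\ell_n}r_n=f_n(a)\otimes U\chi_n\otimes e_{\emptyset,\emptyset}.
\end{equation}

Assume $a_1,a_2\in\M_n(\C)$.
Then $Y^{\ell_n}r_n=0$.
Almost every forward orbit of the shift meets $\{\omega_0=n\}$, so the kernel projections of $Y^k$ increase to 1.
They are invariant, and $Y$ is nilpotent on each of them.
Hence $\mu_Y=\delta_0$ and $\Delta(1+Y)=1$.
It follows that every pencil $L=a_0+a_1x_1+a_2x_2$ with matrix coefficients satisfies $\Delta(L(T)-z)=\Delta(a_0-z)$ whenever $a_0-z$ is invertible.
Then $L(T)$ and $a_0$ have the same Brown measure, and the equality holds for $z=0$ too.
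Remark \ref{linearization} extends it to all polynomials with matrix coefficients.

Now take $a=b$.
By Eq.(\ref{tree}), the elements $W_{n,j}=2^{-j/2}Y^jr_n$, $0\leq j<\ell_n$, are partial isometries with initial projections $r_n$ and mutually orthogonal ranges.
The sum $q$ of their range projections is $Y$-invariant, because
\[YW_{n,j}=\sqrt2\,W_{n,j+1}\quad(j<\ell_n-1),\qquad YW_{n,\ell_n-1}=2^{-(\ell_n-1)/2}f_n(b)\otimes U\chi_n\otimes e_{\emptyset,\emptyset}.\]
These images are mutually orthogonal.
The powers of 2 cancel, and in the corner cut by $q$ we obtain
\[\tau(q\log|Yq|)=\frac1\kappa\sum_n\pi_n\log\Delta(f_n(b))>-\infty.\]
Thus the Brown measure of this corner has no atom at 0, and $\mu_Y\neq\delta_0$.

If $(0,0)$ belonged to $\bO(T)$, Lemma \ref{basic} would give $\Delta(1-zY)\leq1$ for all $z\in\C$.
Averaging the logarithm over $|z|=r$, we would get $\int\log^+(r|\zeta|)\,d\mu_Y(\zeta)\leq0$ for all $r>0$, which is a contradiction.
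\end{proof}

\begin{question}
The pair above is detected by hyperfinite coefficients.
Can $L(\F_\infty)$ be replaced by the hyperfinite II$_1$ factor in Theorem \ref{main}?
\end{question}

\section{Conclusion}
Semisimplification, its classification by determinants, and the uniqueness part of the Kempf--Ness theorem all extend from matrices to tuples in finite von Neumann algebras.
The Brown measure is the one-variable case of the invariant $D_T$, and the flow (\ref{ODE}) turns this invariant into a distribution.
The essential point is that circular coefficients convert a minimization problem on a similarity orbit into a determinant.

Our results differ from Haagerup's theorem in one respect: for non-commuting tuples we have no bound on the operator norms of the approximating conjugates, and the limits are only known to be log-integrable.
We also do not claim that the limit $T_\infty$ of the flow has the same determinant function as $T$; this is proved for the semisimplifications.
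Izumi's question for a general pair $(\varphi_1,\varphi_2)$ is not addressed here.

\appendix
\section{Appendix}
\subsection{Recovering the distribution}
\begin{proposition}\label{moments}
The numbers $E_L(T)$, where $L$ runs over the linear pencils with matrix coefficients, determine the distribution of $T$.
\end{proposition}

\begin{proof}
Fix indices $i_1,\dots,i_k$, and let $Y=\diag(T_{i_1},\dots,T_{i_k})$.
Every positive invertible $C\in\M_2(\M_k(\C))$ can be written as $b^*b$ with $b$ invertible and $b_{12}=0$.
With $Y'=(b_{21}+b_{22}Y)b_{11}^{-1}$, we have
\[b\begin{pmatrix}1\\ Y\end{pmatrix}=\begin{pmatrix}1\\ Y'\end{pmatrix}b_{11},\qquad \tau(\log V_Y^*CV_Y)=E(Y')-E(Y)+2\log\Delta(b_{11}).\]
Both $Y$ and $Y'$ are values of pencils at $T$, so the last expression is determined by the given data.
Take $C=1+th$ with $h$ self-adjoint.
The coefficient of $t^k$ determines the trace of $(hP_Y)^k$.
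This is a complex polynomial in $h$, so it is determined for all $h\in\M_{2k}(\C)$.

After a permutation of the basis, $P_Y=\diag(P_{T_{i_1}},\dots,P_{T_{i_k}})$.
Let $h$ have the block $h_j\in\M_2(\C)$ in position $(j-1,j)$ modulo $k$, and zeros elsewhere.
Then the trace of $(hP_Y)^k$ is a fixed non-zero multiple of
\[(\Tr\otimes\tau)(h_1P_{T_{i_1}}\cdots h_kP_{T_{i_k}}).\]
Choosing matrix units for the $h_j$, we obtain all the joint moments.
\end{proof}

\subsection{A convexity inequality}
The following is a known consequence of Weyl's inequalities, and we include the short proof.

\begin{proposition}\label{logconvex}
Let $Y\in M$, let $g\in M^{-1}$ be positive, and let $r>0$.
Then
\[\tau\big(\log^+(|Y^{g^{1/2}}|^2/r)\big)\leq\frac12\tau\big(\log^+(|Y|^2/r)\big)+\frac12\tau\big(\log^+(|Y^g|^2/r)\big).\]
\end{proposition}

\begin{proof}
By scaling we may assume $r=1$.
The positive operator $|Y^{g^{1/2}}|^2$ is similar to $Y^*Y^g$, so its spectral distribution is $\mu_{Y^*Y^g}$.
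Now use the inequality $\int\log^+|\zeta|\,d\mu_x(\zeta)\leq\tau(\log^+|x|)$ from \cite{B1986}, and the inequality $\tau(\log^+|xy|)\leq\tau(\log^+|x|)+\tau(\log^+|y|)$, which follows from \cite[Theorem 4.2]{FK1986}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL1950} Amitsur, S. A.; Levitzki, J.,
Minimal identities for algebras.
\textit{Proc. Amer. Math. Soc.} \textbf{1} (1950), 449--463.

\bibitem{APS2011} Antezana, J.; Pujals, E. R.; Stojanoff, D.,
The iterated Aluthge transforms of a matrix converge.
\textit{Adv. Math.} \textbf{226} (2011), 1591--1620.

\bibitem{A1969} Artin, M.,
On Azumaya algebras and finite dimensional representations of rings.
\textit{J. Algebra} \textbf{11} (1969), 532--563.

\bibitem{BN1937} Brauer, R.; Nesbitt, C.,
\textit{On the modular representations of groups of finite order I.}
Univ. Toronto Studies, Math. Ser. 4, 1937.

\bibitem{B1986} Brown, L. G.,
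Lidskii's theorem in the type II case.
\textit{Geometric methods in operator algebras (Kyoto, 1983)}, Pitman Res. Notes Math. Ser. 123, 1986, 1--35.

\bibitem{C1976} Connes, A.,
Classification of injective factors.
\textit{Ann. of Math.} \textbf{104} (1976), 73--115.

\bibitem{DS2009} Dykema, K.; Schultz, H.,
Brown measure and iterates of the Aluthge transform for some operators arising from measurable actions.
\textit{Trans. Amer. Math. Soc.} \textbf{361} (2009), 6583--6593.

\bibitem{DSZ2016} Dykema, K.; Sukochev, F.; Zanin, D.,
Algebras of log-integrable functions and operators.
\textit{Complex Anal. Oper. Theory} \textbf{10} (2016), 1775--1787.

\bibitem{FK1986} Fack, T.; Kosaki, H.,
Generalized $s$-numbers of $\tau$-measurable operators.
\textit{Pacific J. Math.} \textbf{123} (1986), 269--300.

\bibitem{G2004} Gurvits, L.,
Classical complexity and quantum entanglement.
\textit{J. Comput. System Sci.} \textbf{69} (2004), 448--484.

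\bibitem{HS2007} Haagerup, U.; Schultz, H.,
Brown measures of unbounded operators affiliated with a finite von Neumann algebra.
\textit{Math. Scand.} \textbf{100} (2007), 209--263.

\bibitem{HS2009} Haagerup, U.; Schultz, H.,
Invariant subspaces for operators in a general II$_1$-factor.
\textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{109} (2009), 19--111.

\bibitem{HRS2007} Helton, J. W.; Rashidi Far, R.; Speicher, R.,
Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints.
\textit{Int. Math. Res. Not.} (2007), Art. ID rnm086.

\bibitem{H1940} Higman, G.,
The units of group-rings.
\textit{Proc. London Math. Soc.} \textbf{46} (1940), 231--248.

\bibitem{I2026} Izumi, M.,
A family of matrix flows converging to normal matrices.
Preprint, arXiv:2602.11837.

\bibitem{KN1979} Kempf, G.; Ness, L.,
The length of vectors in representation spaces.
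\textit{Algebraic geometry (Copenhagen, 1978)}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{K1994} King, A. D.,
Moduli of representations of finite-dimensional algebras.
\textit{Quart. J. Math. Oxford} \textbf{45} (1994), 515--530.

\bibitem{MS2024} Mai, T.; Speicher, R.,
Fuglede--Kadison determinants of matrix-valued semicircular elements.
Preprint, 2024.

\bibitem{S2006} Schultz, H.,
Brown measures of sets of commuting operators in a type II$_1$ factor.
\textit{J. Funct. Anal.} \textbf{236} (2006), 457--489.

\bibitem{Sp1998} Speicher, R.,
Combinatorial theory of the free product with amalgamation and operator-valued free probability theory.
\textit{Mem. Amer. Math. Soc.} \textbf{132} (1998), no. 627.

\bibitem{V1990} Voiculescu, D.,
Circular and semicircular systems and free product factors.
\textit{Operator algebras, unitary representations, enveloping algebras, and invariant theory}, Progr. Math. 92, Birkh\"auser, 1990, 45--60.

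\end{thebibliography}
\end{document}
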